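\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{con}[thr]{Conjecture}
\theoremstyle{remark}
\newtheorem{obs}[thr]{Observation}
\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Irreducible counterexamples]{Irreducible counterexamples to the superpattern conjecture and the $2n$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sign pattern of order $n$ is \textit{spectrally arbitrary} if every monic real polynomial of degree $n$ is the characteristic polynomial of some real matrix with this pattern. Shitov found a reducible pattern of order $16$ that is spectrally arbitrary and ceases to be so when one of its zeros is made nonzero. We construct irreducible patterns with this behavior in every order $n\geqslant10$, and we give irreducible versions of his two other counterexamples. We also disprove the $2n$ conjecture of Britz, McDonald, Olesky, and van den Driessche: for every sufficiently large $n$, there is an irreducible spectrally arbitrary sign pattern of order $n$ with only $2n-1$ nonzero entries. This number is the least possible.
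\end{abstract}

\maketitle

\section{Conjectures}

We say that a sign pattern \textit{realizes} a polynomial $f$ if some real matrix with this pattern has characteristic polynomial $f$. A \textit{superpattern} is obtained by replacing some zeros of a pattern with signs, and a pattern is \textit{irreducible} if its digraph is strongly connected. A spectrally arbitrary pattern is \textit{minimal} if it is not a superpattern of another one. This paper deals with two conjectures that date from the first papers on the subject.

\begin{con}\label{c1}\emph{(The superpattern conjecture, \cite[Conjecture 16]{DJOD}.)}
Spectral arbitrariness passes from a minimal spectrally arbitrary sign pattern to all of its superpatterns.
\end{con}

Shitov~\cite{Sh1} refuted Conjecture~\ref{c1} with a pattern of order $16$. He also found a pattern of order $8$ that is not spectrally arbitrary but \textit{allows arbitrary refined inertias}, meaning that the numbers of eigenvalues in the open right half-plane, in the open left half-plane, at zero, and in nonzero imaginary pairs can be prescribed at will. (A zero-nonzero example of order $5$ was known from~\cite{DOD}.) Finally, he proved that $\diag(U,U)$ can be spectrally arbitrary when $U$ is not. All three examples are direct sums, and the proofs rely on this. We know of no earlier irreducible examples.

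Theorem~\ref{t1} gives irreducible examples for all three statements, of orders $10$, $5$, and $18$, respectively. In particular, the Nilpotent Jacobian condition of~\cite{DJOD}, which makes all superpatterns spectrally arbitrary, is not necessary even for irreducible patterns. We borrow two ideas from~\cite{Sh1}: a block in which the vanishing of one coefficient of the characteristic polynomial forces another one to vanish, and the choice of a suitable divisor of a given polynomial for this block. The new ingredient is a way to join the blocks by two long cycles that can cancel each other.

\begin{con}\label{c2}\emph{(The $2n$ conjecture, \cite{BMOD}; see also~\cite{COD}.)}
An irreducible spectrally arbitrary sign pattern of order $n\geqslant2$ has at least $2n$ nonzero entries.
\end{con}

Every such pattern has at least $2n-1$ nonzero entries by~\cite[Theorem 6.2]{BMOD}. Conjecture~\ref{c2} is known for $n\leqslant 7$ (\cite{many, DG}) and for patterns with at least $n-1$ nonzero entries in one row or column~(\cite{JD}). It is often stated without irreducibility. The analogue of that version for zero-nonzero patterns over $\mathbb{C}$ was disproved by Shitov~\cite{Sh2} with a reducible example, and a smaller one is given in~\cite{DG}. The real case is left open in~\cite{Sh2,Sh3}, and to our knowledge it has remained open in both versions.

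Theorem~\ref{t2} shows that Conjecture~\ref{c2} fails for all sufficiently large $n$, so the bound $2n-1$ is sharp. Forgetting the signs, we also get counterexamples for real zero-nonzero patterns. The orders that our proof requires are very large, and we do not determine the smallest order of a counterexample to either conjecture.

\section{Counterexamples of small order}

The digraph of an $n\times n$ matrix $A$ has an arc $i\to j$ of weight $a_{ij}$ whenever $a_{ij}\neq0$, and the weight $w(\gamma)$ of a cycle $\gamma$ is the product of the weights of its arcs. We use the standard expansion
$$\chi_A(t)=\det(tI-A)=\sum_\Gamma t^{\,n-|\Gamma|}\prod_{\gamma\in\Gamma}(-w(\gamma)),$$
where $\Gamma$ runs over all families of vertex-disjoint cycles and $|\Gamma|$ is the number of vertices that $\Gamma$ covers.

We call $A$ \textit{Hessenberg} if $a_{i,i+1}=1$ for all $i$ and $a_{ij}=0$ for $j>i+1$. The cycles of such a matrix are $j\to j+1\to\dots\to i\to j$ with $j\leqslant i$, of weight $a_{ij}$. Given Hessenberg matrices $A_1,\ldots,A_r$, we write $[A_1,\ldots,A_r]$ for $\diag(A_1,\ldots,A_r)$ with the zeros on the superdiagonal replaced by ones. Its characteristic polynomial is $\chi_{A_1}\cdots\chi_{A_r}$. The \textit{companion} matrix $C(g)$ of $g=t^d+g_1t^{d-1}+\dots+g_d$ is the Hessenberg matrix with first column $(-g_1,\ldots,-g_d)^\top$ and no other nonzero entries off the superdiagonal; it satisfies $\chi_{C(g)}=g$.

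Let $d\geqslant2$, let $a,w>0$, and let $g$ be a monic polynomial of degree $d-1$ with positive coefficients. We denote by $K_d$ the sign pattern of the matrix $[(a),C(g)]$ with $-w$ inserted at position $(d,1)$. Patterns of this kind are well known, see~\cite{BMOD}.

\begin{obs}\label{oK}
Let $f$ be a monic real polynomial of degree $d$. For every sufficiently large $a$, there is a Hessenberg matrix with pattern $K_d$, upper left entry $a$, and characteristic polynomial $f$.
\end{obs}

\begin{proof}
The matrix above has characteristic polynomial $(t-a)g+w$, so we take $w=f(a)$ and $g=(f-f(a))/(t-a)$. The number $w$ and the coefficients of $g$ are monic polynomials in $a$, so they are positive for large $a$.
\end{proof}

Now let $j\geqslant1$ and $n\geqslant4j+1$. Let $K$ be a Hessenberg matrix with pattern $K_{2j}$. Let $Y$ be a Hessenberg matrix of order $n-2j$ whose nonzero entries off the superdiagonal are $y_{i1}<0<y_{i+1,2}$ for $j<i\leqslant 2j$. We insert into $[K,Y]$ the entries
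\begin{equation}\label{tail}
a_{i1}<0<a_{i+1,2}\quad(2j+2\leqslant i\leqslant n-1),\qquad a_{n1}>0,
\end{equation}
and denote the resulting sign pattern by $U_{j,n}$. It has a Hamiltonian cycle, so it is irreducible. Its superpattern $U'_{j,n}$ has an additional plus at position $(2j+1,1)$. For example,
$$U_{1,5}=\begin{pmatrix}
+&+&0&0&0\\
-&-&+&0&0\\
0&0&0&+&0\\
-&0&-&0&+\\
+&+&0&+&0
\end{pmatrix}.$$

\begin{obs}\label{oU}
The pattern $U_{j,n}$ fails to realize $t^n+c_1t^{n-1}+\dots+c_n$ if and only if
$$c_1=\dots=c_j=0\quad\text{and}\quad c_{2j+1}\neq0.$$
Every other monic real polynomial of degree $n$ has a Hessenberg realization with any sufficiently large upper left entry. The pattern $U'_{j,n}$ does not realize $t^n$.
\end{obs}

\begin{proof}
After a conjugation by a positive diagonal matrix, any matrix with one of these patterns becomes Hessenberg. Let $r$ be its $(2j+1,1)$ entry. All cycles of $Y$ pass through its second vertex, so
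$$\chi_Y=t^{n-2j}+\sum_{i=j+1}^{2j}u_it^{n-2j-i},\qquad u_i=-y_{i1}-y_{i+1,2},$$
and the $u_i$'s can take any real values. The cycles closed by the entries~\eqref{tail} have length at least $2j+2$. Hence $c_1,\ldots,c_{2j+1}$ are the corresponding coefficients of $\chi_K\chi_Y-rt^{n-2j-1}$. In particular, the first $j$ non-leading coefficients of $\chi_K$ are $c_1,\ldots,c_j$, and
\begin{equation}\label{rel}
c_{2j+1}=u_{2j}c_1+u_{2j-1}c_2+\dots+u_{j+1}c_j-r.
\end{equation}
This proves both negative claims.

Conversely, suppose that~\eqref{rel} with $r=0$ has a solution in the $u_i$'s, and fix one. We choose the coefficients of $\chi_K$ one by one to get the required $c_1,\ldots,c_{2j}$, and then $c_{2j+1}$ is also correct. Observation~\ref{oK} provides $K$ with any large $a_{11}$. For $i=2j+2,\ldots,n-1$, the entries $a_{i1}$ and $a_{i+1,2}$ do not affect the coefficients before $c_i$, and they contribute $-a_{i1}-a_{i+1,2}$ to $c_i$. So we can choose these pairs in turn to get the required $c_i$'s. There is no loop at $n$, so the entries $a_{n-1,1}$, $a_{n2}$, $a_{n1}$ contribute $a_{11}a_{n2}-a_{n1}$ to $c_n$. We take $a_{n2}$ large, keeping $a_{n-1,1}+a_{n2}$ fixed, and then a positive $a_{n1}$ gives the required $c_n$.
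\end{proof}

\begin{obs}\label{oI}
For $n\geqslant5$, the pattern $U_{1,n}$ allows arbitrary refined inertias.
\end{obs}

\begin{proof}
If some eigenvalue has to lie off the imaginary axis, we can choose the eigenvalues with a nonzero sum, so that $c_1\neq0$. Otherwise, $c_1=c_3=0$. Observation~\ref{oU} applies in both cases.
\end{proof}

\begin{obs}\label{oD}
For even $n\geqslant18$, the pattern $\diag(U_{4,n},U_{4,n})$ is spectrally arbitrary.
\end{obs}

\begin{proof}
Suppose that a product $q_1\cdots q_n$ of monic real quadratics is not realized. A \textit{half} is a set $J$ of $n/2$ indices, and it is \textit{bad} if $U_{4,n}$ does not realize $\prod_{i\in J}q_i$. Let $v_i\in\mathbb{R}^4$ list the first four power sums of the roots of $q_i$, and put $v(J)=\sum_{i\in J}v_i$. By Observation~\ref{oU} and Newton's identities, a bad half has $v(J)=0$. For every half, either it or its complement is bad, so $v(J)$ takes at most two values on halves, namely $0$ and $v_1+\dots+v_n$.

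Let $J$ be a bad half. The corresponding polynomial is not $t^n$, and its first four power sums vanish. By the Vandermonde determinant, it has at least five distinct nonzero roots. So $J$ involves three distinct quadratics, and these have distinct vectors $v_i$. Exchanging each of them in turn for one fixed index outside $J$, we get three halves with three different values of $v$, a contradiction.
\end{proof}

Let $n\geqslant10$ and $d=n-8$. Let $A$ be a Hessenberg matrix with pattern $K_d$ reflected in the antidiagonal. The reflection preserves the characteristic polynomial and moves the upper left entry, which we call $a$, to position $(d,d)$. Let $B$ be a Hessenberg matrix with pattern $U_{1,6}$ and upper left entry $b$. In the matrix $[A,B,C(t^2)]$, we put
$$0\text{ at }(d,d+1),\quad -w_1\text{ at }(d,d+2),\quad w_2\text{ at }(d-1,d+1),\quad 1\text{ at }(n,1),$$
where $w_1,w_2>0$. Let $S_n$ be the resulting pattern, and let $S'_n$ be its superpattern with $U'_{1,6}$ in place of $U_{1,6}$. For example,
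$$S_{10}=\begin{pmatrix}
-&+&+&0&0&0&0&0&0&0\\
-&+&0&-&0&0&0&0&0&0\\
0&0&+&+&0&0&0&0&0&0\\
0&0&-&-&+&0&0&0&0&0\\
0&0&0&0&0&+&0&0&0&0\\
0&0&-&0&-&0&+&0&0&0\\
0&0&-&+&0&+&0&+&0&0\\
0&0&+&+&0&0&0&0&+&0\\
0&0&0&0&0&0&0&0&0&+\\
+&0&0&0&0&0&0&0&0&0
\end{pmatrix},$$
and $S'_{10}$ has one more plus, at position $(5,3)$.

In the digraphs of $S_n$ and $S_n'$, a cycle that avoids the arc $n\to1$ lies within $A$ or within $B$. A path from $1$ to $n$ cannot use a backward arc, because it would either repeat a vertex or get stuck at $d+1$. So exactly two cycles use the arc $n\to 1$; one of them omits only $d+1$, and the other omits only $d$. Writing $-W_1$ and $W_2$ for their weights, we get the characteristic polynomial
\begin{equation}\label{glue}
t^2\chi_A\chi_B+W_1(t-b)-W_2(t-a).
\end{equation}
This formula holds for arbitrary values of the entries at the nonzero positions of $S'_n$. For the matrix defined above, $W_1=w_1$ and $W_2=w_2$.

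\begin{obs}\label{oS}
The pattern $S_n$ is spectrally arbitrary, and $S'_n$ does not realize $t^n$.
\end{obs}

\begin{proof}
If~\eqref{glue} equals $t^n$, then $\chi_A\chi_B=t^{n-2}$ and $\chi_B=t^6$. By Observation~\ref{oU}, this is impossible for $S'_n$.

Write a given polynomial as $t^2f+h_1t+h_0$. Since $\deg f\geqslant8$, the polynomial $f$ is divisible by a product of four real quadratics $t^2+\alpha_it+\beta_i$. Either three of the $\alpha_i$'s have a nonzero sum, or all four are zero. In both cases, Observation~\ref{oU} shows that $U_{1,6}$ realizes a product $g$ of three of these quadratics. Choose $w_1,w_2>0$ with $w_1-w_2=h_1$. If $b$ is large, then so is $a=(h_0+w_1b)/w_2$. By Observations~\ref{oK} and~\ref{oU}, we can then take $\chi_A=f/g$ and $\chi_B=g$, and~\eqref{glue} becomes the given polynomial.
\end{proof}

\begin{obs}\label{oM}
Every spectrally arbitrary pattern that has $S_n$ as a superpattern is irreducible.
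\end{obs}

\begin{proof}
Consider the two cycles of $S_n$ through the arc $n\to1$. If both are destroyed, then the constant term of~\eqref{glue} is always zero. If exactly one is destroyed, then the coefficient of $t$ is never zero. So both survive, and they intersect and cover all the vertices.
\end{proof}

These observations give the irreducible form of the main theorem of~\cite{Sh1}.

\begin{thr}\label{t1}
The following patterns exist:

\noindent (1) for every $n\geqslant10$, an irreducible minimal spectrally arbitrary sign pattern of order $n$ that has a superpattern allowing no nilpotent matrix;

\noindent (2) for every $n\geqslant5$, an irreducible sign pattern of order $n$ that allows arbitrary refined inertias and is not spectrally arbitrary;

\noindent (3) for every even $n\geqslant18$, an irreducible sign pattern $U$ of order $n$ that is not spectrally arbitrary, while $\diag(U,U)$ is.
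\end{thr}

\begin{proof}
By Observation~\ref{oS}, $S_n$ is a superpattern of some minimal spectrally arbitrary pattern. The latter is irreducible by Observation~\ref{oM}, and its superpattern $S'_n$ allows no nilpotent matrix. This proves~(1). The patterns $U_{j,n}$ are not spectrally arbitrary by Observation~\ref{oU}, so (2) and (3) follow from Observations~\ref{oI} and~\ref{oD}.
\end{proof}

\section{Counterexamples with $2n-1$ nonzero entries}

Let $\mu\in\{1,2\}$, and let $A_1,A_2$ be Hessenberg matrices of orders $n_1,n_2$ with characteristic polynomials $F_1,F_2$. We put $n=n_1+\mu+n_2$ and define $X$ as the matrix $[A_1,C(t^\mu),A_2]$ with
$$-w_1\text{ at }(n_1+\mu,1),\qquad -w_2\text{ at }(n,n_1+1).$$
For nonzero $w_1,w_2$, the two new cycles intersect and cover all the vertices, so $X$ is irreducible. We have $\chi_X=t^\mu F_1F_2+w_1F_2+w_2F_1$, and therefore
\begin{equation}\label{key}
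t^\mu\chi_X+w_1w_2=(t^\mu F_1+w_1)(t^\mu F_2+w_2).
\end{equation}
To realize a polynomial $p$, we rescale it so that the roots of $t^\mu p-1$ are close to the roots of unity, and we look for a factor of $t^\mu p-1$ with no linear term. There are many factors, and we will show that one of them loses its linear term as the scale varies. First we describe the polynomials that the blocks can realize.

We write $[f]_j$ for the coefficient of $t^j$ in $f$, and $\|f\|=\sum_j|[f]_j|$. A monic real polynomial $f$ of even degree $d\geqslant4$ is \textit{balanced} if $f(t)=f_+(t)f_-(-t)$, where $f_+,f_-$ are monic polynomials with positive coefficients and $\deg f_-=2\lfloor d/4\rfloor$. In this case, the matrix
$$M(f)=[\,C(f_+(t)),\,C(f_-(-t))\,]$$
has characteristic polynomial $f$ and exactly $d$ nonzero entries off the superdiagonal, and its sign pattern depends only on $d$.

We need the theorem of Erd\H{o}s and Tur\'an~\cite{ET}: if $f$ is a monic polynomial of degree $d$ with $f(0)\neq0$, then the number of its roots with arguments in any given arc of length $\varphi$ differs from $\varphi d/(2\pi)$ by at most $16\bigl(d\log(\|f\|/\sqrt{|f(0)|}\,)\bigr)^{1/2}$.

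\begin{obs}\label{oB}
There is a constant $\eta>0$ with the following property. If $f$ is a monic real polynomial of even degree $d>0$ with $f(0)\geqslant1/2$ and $\|f\|\leqslant e^{\eta d}$, then $f$ is balanced and has a divisor $t^2+\alpha t+\beta$ with $\alpha\in[3/2,3]$, $\beta\in[1/2,2]$.
\end{obs}

\begin{proof}
Otherwise, there is a sequence of counterexamples with $(\log\|f\|)/d\to0$. Here $d\to\infty$ because $\|f\|\geqslant3/2$. By Jensen's formula, the roots $\lambda$ of $f$ satisfy
$$\prod\max(1,|\lambda|)\leqslant\|f\|,\qquad\prod\max(1,|\lambda|^{-1})\leqslant2\|f\|.$$
So all but $o(d)$ roots have modulus $1+o(1)$. By the Erd\H{o}s--Tur\'an theorem, the distribution of the roots tends to the uniform distribution on the unit circle.

Since $d$ is even and $f(0)>0$, the polynomial $f$ is a product of $d/2$ real quadratics $t^2+\alpha t+\beta$ with $\beta>0$. We call such a factor \textit{neutral} if $\beta\in[1/2,2]$ and $|\alpha|\leqslant1/4$, and \textit{heavy} if $\beta\in[1/2,2]$ and $3/2\leqslant|\alpha|\leqslant3$. The proportion of neutral factors tends to $\frac2\pi\arcsin\frac18\in(0.07,0.09)$. The proportion of heavy factors with either given sign of $\alpha$ tends to $\frac1\pi\arccos\frac34>0.2$, which gives the required divisor.

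We put the non-neutral factors with $\alpha\geqslant0$ in the first group and those with $\alpha<0$ in the second group. For large $d$, each group now contains less than $47\%$ of the factors. So we can distribute the neutral factors to make the size of the second group equal to $\lfloor d/4\rfloor$.

In the first group, we pair every neutral factor $t^2+\alpha't+\beta'$ with its own heavy factor $t^2+\alpha t+\beta$. Their product has positive coefficients, since
$$\alpha+\alpha'\geqslant5/4,\qquad\beta+\beta'+\alpha\alpha'\geqslant1/4,\qquad\alpha\beta'+\alpha'\beta\geqslant1/4.$$
The unpaired factors have $\alpha\geqslant0$ and $\beta>0$, and some of them are heavy. Hence the product of the whole group has positive coefficients. The same argument applies to the second group after the substitution $t\to-t$. So $f$ is balanced, a contradiction.
\end{proof}

From now on, $N=2m$ is a sufficiently large even integer. The symbols $O$ and $o$ refer to $N\to\infty$, and they are uniform in all the sets and polynomials involved. We put
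$$\theta_k=2\pi k/N,\quad x_k=\cos\theta_k,\quad\Omega=\{1,\ldots,m-1\},\quad\delta=N^{-25},\quad\ell=2^{51}+4.$$
For a vector $y$ and a set $A\subset\Omega$, we write $y(A)=\sum_{k\in A}y_k$. The next proof uses Prouhet's classical alternating sums.

\begin{obs}\label{oC}
Let $L$ be a constant. For every $F\subset\Omega$ with $|F|\leqslant L$ and every $\xi\in[-6,6]$, there is a set $A\subset\Omega\setminus F$ of size $\ell$ such that $\xi<x(A)<\xi+\delta$. The same holds with size $\ell+1$.
\end{obs}

\begin{proof}
We begin with six (for size $\ell+1$, seven) indices outside $F$ whose $x_k$'s add up to $\xi+O(1/N)$. For $r=1,\ldots,50$, we will add $2^r$ new indices so that the total differs from $\xi+\delta/2$ by $O(N^{-1-r/2})$. The final error is then $O(N^{-26})$, and the final size is as required.

Let $h=\lfloor\sqrt N\rfloor$ and $\beta_\nu=\pi+2^\nu\theta_h$. For a residue $k$ modulo $N$, consider the angles
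$$\theta_k+\sum_{\nu\in J}\beta_\nu,\qquad J\subset\{0,\ldots,r-1\}.$$
These $2^r$ angles are multiples of $2\pi/N$, and they are distinct modulo $2\pi$. We exclude those $k$ for which two of the angles add up to $0$ modulo $2\pi$, or one of them equals $\pm\theta_j$ modulo $2\pi$ with $j\in F\cup\{0,m\}$ or with $j$ already chosen. Only $O(1)$ residues are excluded. For every other $k$, the cosines of these angles are the $x_j$'s of $2^r$ distinct new indices in $\Omega\setminus F$. Their sum is
$$\operatorname{Re}\Bigl(e^{\ii\theta_k}\prod_{\nu<r}(1+e^{\ii\beta_\nu})\Bigr)=\Lambda\cos(\theta_k+\gamma),$$
where $\Lambda,\gamma$ do not depend on $k$, and $\Lambda=\prod_{\nu<r}|1+e^{\ii\beta_\nu}|$ lies between two positive constant multiples of $N^{-r/2}$. So these sums approximate every number in $[-\Lambda,\Lambda]$ to within $O(\Lambda/N)$. The error left by the previous step is $O(N^{-1/2-r/2})$, so it belongs to this interval.
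\end{proof}

We fix an integer $D\geqslant1$ such that $e^{4\eta D}\geqslant2^{6\ell+12}$. Consider the list formed by the angles $(2\nu-1)\pi/(4D)$ for $\nu=1,\ldots,2D$ and by $2\ell+6$ copies of $\pi/2$. A \textit{frame} is a set $Z\subset\Omega$ that is invariant under $k\mapsto m-k$ and whose angles $\theta_k$ can be matched bijectively with this list, with errors at most $N^{-1/2}$. The list is symmetric about $\pi/2$, so there is a frame avoiding any three given indices. Every frame satisfies $x(Z)=0$.

A set $S\subset\Omega$ is \textit{admissible} if it consists of a frame and $2\ell+2$ further indices. All admissible sets have the same size $s=2D+4\ell+8$, which does not depend on $N$. The product of $t^2-2x_kt+1$ over a frame tends to $(t^{4D}+1)(t^2+1)^{2\ell+6}$, and the sum of $\cos2\theta_k$ over a frame tends to $-(2\ell+6)$. Hence every admissible $S$ satisfies
\begin{equation}\label{adm}
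\Bigl\|\prod_{k\in S}(t^2-2x_kt+1)\Bigr\|\leqslant2^{6\ell+11}+o(1),\qquad\sum_{k\in S}\cos2\theta_k\leqslant-4+o(1).
\end{equation}
The signs of the admissible sums almost determine the vector $x$, up to a factor.

\begin{obs}\label{oR}
Let $y\in\mathbb{R}^\Omega$ satisfy $|y_k-x_k|\leqslant1/4$ for all $k$. Assume that $x(S)y(S)>0$ for every admissible $S$ with $x(S)\neq0$. Then there is a number $\kappa$ such that $|y_k-\kappa x_k|\leqslant18\delta$ for all $k\in\Omega$.
\end{obs}

\begin{proof}
Write $y_k=\kappa x_k+\beta+E_k$, where $\kappa,\beta$ are chosen so that $E_1=E_{m-1}=0$. Then $0<\kappa<2$. We fix $k\in\Omega$, put $F=\{1,m-1,k\}$, and take a frame $Z$ disjoint from $F$. All sets called $A$, $A'$, $B$ below are disjoint from $Z\cup F$.

Let $i,j\in F$, and let $A$ be a set of size $\ell$ with $|x(A)|\leqslant3$. By Observation~\ref{oC}, we can choose a set $B$ of size $\ell+1$ disjoint from $A$, and then a set $A'$ of size $\ell$ disjoint from $B$, so that the admissible sets
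$$S=Z\cup\{i\}\cup A\cup B,\qquad S'=Z\cup\{j\}\cup A'\cup B$$
satisfy $-\delta<x(S')<0<x(S)<\delta$. Then $y(S')<0<y(S)$, and hence $E(S')-E(S)<\kappa(x(S)-x(S'))<4\delta$. We call the passage from $A$ to $A'$ an \textit{$(i,j)$-move}. It satisfies
$$|x(A')-x(A)-(x_i-x_j)|<2\delta,\qquad E(A')<E(A)+E_i-E_j+4\delta.$$

Among the sets $A$ of size $\ell$ with $|x(A)|\leqslant3/2$, which exist by Observation~\ref{oC}, we take one that minimizes $E(A)$. Choose $k_0\in\{1,m-1\}$ with $|x_k-x_{k_0}|\leqslant1$. A $(k,k_0)$-move or a $(k_0,k)$-move gives a set $A'$ with
$$E(A')<E(A)-|E_k|+4\delta,\qquad|x(A')|\leqslant5/2+2\delta.$$
If $|x(A')|>3/2$, we apply a $(1,m-1)$-move or an $(m-1,1)$-move. This shifts $x(A')$ by $\pm2+o(1)$ into $[-3/2,3/2]$, and it raises $E(A')$ by less than $4\delta$. The minimality of $E(A)$ now gives $|E_k|<8\delta$, and this holds for every $k$.

Finally, the sets $S,S'$ of any move satisfy
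$$0<y(S)<2\delta+s\beta+8s\delta,\qquad0>y(S')>-2\delta+s\beta-8s\delta.$$
Therefore $|\beta|<10\delta$.
\end{proof}

\begin{obs}\label{oF}
Let $q$ be a monic real polynomial of degree $N$ with $q(0)=0$. There are a number $\sigma>0$ and an admissible set $S$ such that the polynomial $Q(t)=\sigma^Nq(t/\sigma)-1$ satisfies $\|Q-t^N+1\|\leqslant N^{-8}$ and has a monic real divisor $g$ with $g'(0)=0$ whose $2s$ roots are $e^{\pm\ii\theta_k}+o(1)$, $k\in S$.
\end{obs}

\begin{proof}
If $q=t^N$, we take an admissible $S$ invariant under $k\mapsto m-k$, and we put $g=\prod_{k\in S}(t^2-2x_kt+1)$. Then $g'(0)=-2x(S)=0$.

Otherwise, let $q=t^N+c_1t^{N-1}+\dots+c_{N-1}t$ and $v(t)=\sum_jc_jt^j$, with $c_j=0$ for $j\geqslant N$. After rescaling $q$, we may assume that $\|v\|=\varepsilon$, where $\varepsilon=N^{-8}$. We will find a suitable $\sigma$ in $(0,1]$. The reciprocals of the roots of $Q$ are the solutions of $z^N=1+v(\sigma z)$.

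\textit{Step 1: the roots.} Let $\sigma\in[0,1]$ and $\zeta=e^{\ii\theta_k}$, where $k$ is a residue modulo $N$. On the disc $|u|\leqslant1/N$, the function $\phi(u)=v(\sigma\zeta e^u)$ and its first two derivatives are $O(\varepsilon)$, $O(N\varepsilon)$, and $O(N^2\varepsilon)$. So $u\mapsto\frac1N\log(1+\phi(u))$ is a contraction of this disc. Its fixed point $u=O(\varepsilon/N)$ is continuous in $\sigma$ and vanishes at $\sigma=0$. The numbers $z_k=\zeta e^u$ are the $N$ distinct solutions of $z^N=1+v(\sigma z)$, and $z_{-k}=\overline{z_k}$.

Put $V=\phi(0)$ and $V_1=\phi'(0)$. Taylor's formula gives, in turn,
\begin{gather*}
Nu=V+O(\varepsilon^2),\qquad\phi(u)=V+\frac{VV_1}{N}+O(\varepsilon^3),\\
N(e^u-1)=V+\frac{VV_1}{N}-\frac{V^2}{2}+\frac{V^2}{2N}+O(\varepsilon^3).
\end{gather*}
Here $V^2=\sum_j[v^2]_j(\sigma\zeta)^j$ and $2VV_1=\sum_jj[v^2]_j(\sigma\zeta)^j$. So the numbers $y_k=\operatorname{Re}z_k$ satisfy
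\begin{equation}\label{exp}
N(y_k-x_k)=\sum_{j=1}^{2N-2}b_j\sigma^j\cos\bigl((j+1)\theta_k\bigr)+O(\varepsilon^3),
\end{equation}
where
$$b_j=c_j+\frac{j+1-N}{2N}\,[v^2]_j.$$

If $y(S)=0$ for some admissible $S$ and some $\sigma\in(0,1]$, then we are done with $g=\prod_{k\in S}(t-1/z_k)(t-1/\overline{z_k})$, because $g'(0)=-2y(S)g(0)$. Suppose that this never happens. Since $y=x$ at $\sigma=0$, continuity shows that Observation~\ref{oR} applies for every $\sigma\in(0,1]$. Thus
\begin{equation}\label{prop}
y_k=\kappa(\sigma)x_k+O(\delta)\qquad\text{for all }k\not\equiv0,m\pmod N.
\end{equation}

\textit{Step 2: most of the $b_j$'s are small.} We claim that
\begin{equation}\label{small}
b_{j_0}=O(N^{-17})\quad\text{if }1\leqslant j_0\leqslant2N-2\text{ and }j_0+1\not\equiv\pm1\pmod N.
\end{equation}
Take $l\in\{0,2,3,\ldots,m\}$ with $l\equiv\pm(j_0+1)$. Put $l'=l+2$ if $l\leqslant3$, and $l'=l-2$ otherwise. The weights $\omega_k=(\cos l\theta_k-\cos l'\theta_k)/N$ satisfy
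$$\omega_0=\omega_m=0,\qquad\sum_k\omega_kx_k=0,\qquad\sum_k|\omega_k|\leqslant2,$$
where $k$ runs over all residues modulo $N$. We multiply~\eqref{exp} by $\omega_k$, sum over $k$, and use~\eqref{prop}. This gives
$$P(\sigma):=\sum_{j=1}^{2N-2}\gamma_jb_j\sigma^j=O(N\delta+\varepsilon^3)=O(N^{-24}),$$
where $\gamma_j=\sum_k\omega_k\cos((j+1)\theta_k)$. By the orthogonality of cosines, $\gamma_{j_0}\geqslant1/2$, and $\gamma_j=0$ unless $j+1\equiv\pm l$ or $j+1\equiv\pm l'$. So the set $J=\{j:\gamma_j\neq0\}$ has at most eight elements. Let $\Pi(t)=\prod_{j\in J\setminus\{j_0\}}(t-e^{-j/N})$. Then
$$\gamma_{j_0}b_{j_0}\Pi(e^{-j_0/N})=\sum_{\nu=0}^7[\Pi]_\nu P(e^{-\nu/N})=O(N^{-24}),$$
because $\|\Pi\|\leqslant2^7$. Since $|\Pi(e^{-j_0/N})|\geqslant(e^2N)^{-7}$, the claim follows.

\textit{Step 3: a contradiction.} The only index in $\{1,\ldots,N-1\}$ that~\eqref{small} does not cover is $N-2$. Since $\sum_j|b_j-c_j|\leqslant\|v^2\|\leqslant\varepsilon^2$, we get
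$$\sum_{j\neq N-2}|c_j|=O(N\cdot N^{-17}+\varepsilon^2)=O(\varepsilon^2).$$
Hence $|c_{N-2}|=(1+o(1))\varepsilon$, and
$$b_{2N-4}=\frac{N-3}{2N}\bigl(c_{N-2}^2+2c_{N-1}c_{N-3}\bigr)=\Bigl(\frac12+o(1)\Bigr)N^{-16}.$$
This contradicts~\eqref{small} with $j_0=2N-4$.
\end{proof}

We can now substitute these factors into~\eqref{key}.

\begin{thr}\label{t2}
There is a constant $n_0$ such that, for every $n\geqslant n_0$,

\noindent (1) the least number of nonzero entries in an irreducible spectrally arbitrary sign pattern of order $n$ is exactly $2n-1$;

\noindent (2) there is a spectrally arbitrary sign pattern of order $n$ with $2n-\lfloor n/n_0\rfloor$ nonzero entries.
\end{thr}

\begin{proof}
The lower bound in (1) is~\cite[Theorem 6.2]{BMOD}. For the upper bound, let $n$ be large, and choose $\mu\in\{1,2\}$ so that $N=n+\mu$ is even. Given a monic real polynomial $p$ of degree $n$, we apply Observation~\ref{oF} to $q=t^\mu p$. We get a factorization $Q=g_1g_2$ with $\deg g_1=2s$ and $g_1'(0)=0$. Put $w_1=g_1(0)$ and $w_2=g_2(0)$. Then
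$$w_1w_2=-1,\qquad w_1=1+o(1),\qquad w_2=-1+o(1).$$
The reciprocals of the roots $\lambda$ of $g_1$ add up to zero, so~\eqref{adm} gives
$$\|g_1\|\leqslant2^{6\ell+12},\qquad[g_1]_2=-\frac{w_1}{2}\sum\lambda^{-2}\geqslant4-o(1).$$
Comparing the coefficients of $t$ and $t^2$ in $Q=g_1g_2$, we find
$$[g_2]_1=[Q]_1/w_1=o(1),\qquad[g_2]_2=[g_1]_2+o(1)\geqslant3.$$

If $\lambda$ is a root of a polynomial $f$ of degree at most $N$, then $\|f/(t-\lambda)\|\leqslant N\|f\|$. Indeed, the coefficient of $t^j$ in the quotient equals both $\sum_{i>j}[f]_i\lambda^{i-j-1}$ and, for $\lambda\neq0$, $-\sum_{i\leqslant j}[f]_i\lambda^{i-j-1}$. We use the first expression if $|\lambda|\leqslant1$ and the second one otherwise. In particular, $\|g_2\|\leqslant3N^{2s}$.

The polynomial $f_1=(g_1-w_1)/t^2$ has even degree $2s-2\geqslant4D$. By the choice of $D$ and Observation~\ref{oB}, it is balanced.

\textit{Suppose that $n$ is even.} Then $\mu=2$ and $[Q]_1=0$, so $[g_2]_1=0$. The polynomial $f_2=(g_2-w_2)/t^2$ has even degree $N-2s-2$, and it is balanced by Observation~\ref{oB}. We set
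$$A_1=M(f_1),\qquad A_2=M(f_2).$$

\textit{Suppose that $n$ is odd.} Then $\mu=1$, and $F_2=(g_2-w_2)/t$ satisfies $F_2(0)=o(1)$ and $F_2'(0)\geqslant3$. On the disc $|t|\leqslant1/2$, we have $|Q|\leqslant3$ and $|g_1|\geqslant3^{-2s}$. So $g_2=O(1)$ there, and $F_2''=O(1)$ for $|t|\leqslant1/4$ by Cauchy's estimates. It follows that $F_2$ has a real root $\tau=o(1)$, and the constant term of $F_2/(t-\tau)$ is $F_2'(0)+o(1)\geqslant2$. Applying Observation~\ref{oB} to this quotient, we can write
$$F_2=(t-\tau)(t^2+\alpha t+\beta)f_2,\qquad\alpha\in[3/2,3],\quad\beta\in[1/2,2].$$
Here $f_2$ has even degree $N-2s-4$, $f_2(0)\geqslant1$, and $\|f_2\|\leqslant3N^{2s+3}$, so $f_2$ is balanced. The numbers $a=\alpha-\tau$, $b=\beta-\alpha\tau$, $c=ab+\beta\tau$ are positive, and the matrix
$$R=\begin{pmatrix}-a&1&0\\0&0&1\\c&-b&0\end{pmatrix}$$
has characteristic polynomial $(t+a)(t^2+b)-c=(t-\tau)(t^2+\alpha t+\beta)$. We set
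$$A_1=[\,C(t),\,M(f_1)\,],\qquad A_2=[\,R,\,M(f_2)\,].$$

In both cases, $t^\mu\chi_{A_i}+w_i=g_i$ for $i=1,2$. By~\eqref{key}, the corresponding matrix $X$ satisfies $t^\mu\chi_X=Q+1$. Hence $\chi_X(t)=\sigma^np(t/\sigma)$, and $X/\sigma$ has characteristic polynomial $p$. The sign pattern of $X$ is irreducible, and it does not depend on $p$ because $w_1>0>w_2$ and the degrees of $f_1,f_2$ depend only on $n$. It has $n-1$ nonzero entries on the superdiagonal. The number of the other nonzero entries is $(2s-2)+(N-2s-2)+2=n$ for even $n$, and $(2s-2)+(N-2s-4)+3+2=n$ for odd $n$. This proves~(1).

For (2), we may assume that $n_0$ is even. We take the direct sum of $\lfloor n/n_0\rfloor$ patterns from~(1), all but the last of which have order $n_0$. A real polynomial has real divisors of all even degrees up to its own degree, so this direct sum is spectrally arbitrary.
\end{proof}

\end{document}
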